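\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mb}{\partial_*}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dr}{\hat d}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}

\title[A Dunwoody theorem for Morse boundaries]{A Dunwoody theorem for Morse boundaries of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Dunwoody's accessibility theorem for the Morse boundary of a group that is hyperbolic relative to subgroups with empty Morse boundary, under a mild hypothesis which holds whenever torsion is bounded. There are finitely many orbits of non-singleton components. They are point-convergent, and each is the relative Morse boundary of a finitely generated, relatively quasiconvex subgroup. This answers a question of Karrer, Miraftab and Zbinden.

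The main tool is a finiteness theorem for hierarchies over elementary subgroups in which the peripheral subgroups need not be elliptic and the walls may cross. Its proof uses entropy and mass transport in place of tracks.

As an application, residually finite groups hyperbolic relative to virtually abelian subgroups are virtually Morse accessible. An example shows that Morse accessibility is not a commensurability invariant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Accessibility and the Morse boundary}
A hyperbolic group can be split over finite subgroups until all vertex groups are finite or one-ended \cite{Dun85}. Consequently its Gromov boundary has finitely many orbits of non-singleton components, and each of them is the limit set of its stabilizer.

The Morse boundary $\mb G$ of Charney--Sultan and Cordes \cite{CS15,Cor17} is defined for every finitely generated group $G$, and one would like the same picture there. Fioravanti and Karrer \cite{FK22} showed that its components are confined to the vertex groups of a splitting whose edge groups are undistorted and contain no Morse ray of $G$. Karrer, Miraftab and Zbinden \cite{KMZ26} showed that the components come from subgroups provided they form a \emph{point-convergent} family, meaning that no sequence of distinct components has two limit points. Cordes, Karrer and Ruane \cite{CKR} call a group \emph{Morse accessible} if finitely many successive splittings of the above kind lead to vertex groups with connected relative Morse boundary. They prove point-convergence for such groups.

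These results are conditional on a finiteness property. In the cases treated in \cite{CKR}, it comes from a decomposition that is known in advance, such as the visual splittings of a Coxeter group or the JSJ decomposition of a $3$-manifold. What has been missing is a general reason for the process to stop. For instance, point-convergence is posed in \cite{KMZ26} as an open question for groups hyperbolic relative to abelian subgroups.

We supply such a reason for relatively hyperbolic groups. We use the following condition on the peripheral subgroups.
\begin{equation}\tag{A}\label{A}
\text{Every finitely generated subgroup of a peripheral subgroup is accessible.}
\end{equation}
It holds if the finite subgroups have bounded order \cite{Lin83}, and also if the peripheral subgroups contain no non-abelian free group.

\begin{introthm}\label{thm:morse}
Let $G$ be a finitely generated group that is hyperbolic relative to proper subgroups with empty Morse boundary, and assume \eqref{A}. Then the non-singleton components of $\mb G$ fall into finitely many orbits and form a point-convergent family. Each such component $C$ is path connected and locally path connected. Its stabilizer $H$ is finitely generated and relatively quasiconvex, and $C=(\mb H,G)$.
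\end{introthm}

Virtually cyclic subgroups can always be dropped from a peripheral structure, so this answers the question from \cite{KMZ26}. The peripheral subgroups may also be products of free groups, higher rank lattices or solvable groups, and $G$ need not be finitely presented.

Theorem~\ref{thm:morse} is deduced from a statement about the Bowditch boundary, in which the Morse boundaries of the peripheral subgroups play no role.

\begin{introthm}\label{thm:conical}
Let $G$ be a finitely generated relatively hyperbolic group satisfying \eqref{A}, and let $Z_c$ be the set of conical points of its Bowditch boundary. The non-singleton components of $Z_c$ fall into finitely many orbits. Each of them has no cut point, and equals $\Lambda H\cap Z_c$ for a finitely generated, relatively quasiconvex subgroup $H$.
\end{introthm}

\subsection{Hierarchies that cut through peripheral subgroups}
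The Bowditch boundary may be a circle while $Z_c$ is totally disconnected, as for a punctured surface. So the cuts that govern $Z_c$ run \emph{through} parabolic points. They split the peripheral subgroups, they may cross their own translates, and each cut may create new ones.

Existing termination theorems for hierarchies are due to Louder and Touikan \cite{LT17}, who correct and develop the approach of Delzant and Potyagailo \cite{DP01}; see also \cite{Hil}. They count triangles in a complex resolved by tracks. This requires the cell stabilizers to fix a point or an end of each tree, and it fails as soon as a peripheral subgroup is cut like a non-abelian free group. The next theorem has no such restriction. Call a subgroup \emph{solid} if it is relatively quasiconvex and its limit set is a non-degenerate continuum without cut points.

\begin{introthm}\label{thm:finite}
Let $G$ be a finitely generated relatively hyperbolic group. Up to conjugacy, only finitely many solid subgroups $V$ admit a chain
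\[G=V_0\ge V_1\ge\dots\ge V_k=V\]
in which each $V_{i+1}$ is a vertex stabilizer for an action of $V_i$ on a tree or CAT(0) cube complex whose hyperplane stabilizers are finite, two-ended or parabolic.
\end{introthm}

The length of the chain is arbitrary, the peripheral subgroups need not be elliptic, and there is no hypothesis on torsion.

The proof is short. Suppose that the convex hulls of $N$ cosets of $V$ pass near a point $x$. We identify one of these cosets by asking, in random order, on which side of each wall it lies. This distributes $\log N$ units of information over the walls. Moving $x$ a bounded distance changes the distribution by only $O(\sqrt{\log N})$ on average. So for large $N$ a typical hull has an almost invariant choice of wall, and hence of a point at infinity. A hull with connected limit set branches too fast for this to be possible.

Ordering at random and applying the chain rule is a familiar device in entropy theory, going back to Kieffer \cite{Kie75}. The contradiction is in the spirit of Adams' work on invariant choices of ends \cite{Ada90}.

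\subsection{Applications to Morse accessibility}

\begin{introcor}\label{cor:virtual}
A finitely generated, residually finite group that is hyperbolic relative to virtually abelian subgroups has a Morse accessible subgroup of finite index.
\end{introcor}

This applies to all limit groups and to residually finite CAT(0) groups with isolated flats. The passage to finite index is necessary: Example~\ref{ex:index} is a limit group that is not Morse accessible. Thus Morse accessibility in the sense of \cite{CKR} is not a quasi-isometry invariant. The invariance question was raised in \cite{KMZ26}, for a slightly different definition.

\subsection{Outline}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:entropy} contains the entropy estimate, and Section~\ref{sec:finite} deduces Theorem~\ref{thm:finite}. Theorems~\ref{thm:conical} and~\ref{thm:morse} are proved in Sections~\ref{sec:conical} and~\ref{sec:morse}, and Corollary~\ref{cor:virtual} in Section~\ref{sec:virtual}. Section~\ref{sec:examples} gives examples and describes what remains open.

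\section{Preliminary definitions and results}\label{sec:prelim}

\subsection{Relatively hyperbolic groups}
Throughout, $G$ is infinite, finitely generated, and hyperbolic relative to a finite, possibly empty, family $\mc P$ of infinite proper subgroups. Its Bowditch boundary is $Z$. The points of $Z$ that are not parabolic are conical, and they form the set $Z_c$. The action on pairs of distinct points of $Z$ is cocompact. See \cite{Bow12,Hru10} for background.

A subgroup is \emph{elementary} if it is finite, parabolic or two-ended. An elementary subgroup has a finite orbit in $Z$. A subgroup with no loxodromic element is finite or parabolic.

A subgroup $V$ whose limit set $\Lambda V$ has at least two points is \emph{relatively quasiconvex} if it acts geometrically finitely on $\Lambda V$. It is then hyperbolic relative to its maximal parabolic subgroups, with boundary $\Lambda V$ and conical set
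\[K(V)=\Lambda V\cap Z_c .\]
Relative quasiconvexity is transitive. A family of subsets of a compact metric space is \emph{null} if, for each $\eta>0$, only finitely many members have diameter at least $\eta$.

\begin{thm}[Gerasimov--Potyagailo \cite{GP16}]\label{thm:GP}
A subgroup $V$ with $|\Lambda V|\ge2$ is relatively quasiconvex if and only if the family $(g\Lambda V)_{gV\in G/V}$ is null.
\end{thm}

A \emph{block} of a Peano continuum is a maximal non-degenerate subcontinuum that is not separated by any cut point of the whole space.

\begin{thm}[Bowditch, Swarup, Dasgupta--Hruska]\label{thm:blocks}
Let $H$ be a countable relatively hyperbolic group with boundary $M$, where $|M|\ge2$.
\begin{enumerate}
\item $H$ acts on a tree with finite edge groups and finitely many orbits of edges, such that every vertex group is finite, parabolic, or relatively quasiconvex with limit set a non-singleton component of $M$. Every non-singleton component occurs.
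\item If $M$ is connected, then it is locally connected and its cut points are parabolic. The incidence graph of cut points and blocks is a tree with finitely many orbits of edges. The stabilizer of a block $B$ is finitely generated and relatively quasiconvex with limit set $B$, and $B$ has no cut point.
\end{enumerate}
\end{thm}

Part (1) is relative accessibility \cite[\S10]{Bow12}; see \cite[\S2]{DH} for groups that are not finitely generated. Part (2) is \cite[Theorems 1.1 and 1.2]{DH}, which extend \cite{Swa96,Bow01}.

We call the stabilizers of the blocks of the components of $M$ the \emph{block subgroups} of $H$. They are solid and fall into finitely many conjugacy classes. A connected set of conical points is not separated by any cut point. Hence, by cyclic element theory \cite{Why42}, \emph{every non-singleton connected set of conical points lies in the limit set of a block subgroup}.

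Part (2) also shows that solid subgroups are finitely generated. So are their maximal parabolic subgroups \cite[Proposition 2.29]{Osi06}.

\subsection{Morse boundaries}
For a Morse gauge $N$, let $\mb^NG$ be the compact space of classes of $N$-Morse geodesic rays from $1$. The Morse boundary $\mb G$ is the direct limit of these strata \cite{Cor17}. For $H\le G$, the \emph{relative Morse boundary} $(\mb H,G)$ is the subspace of classes of rays that stay at bounded distance from $H$.

\begin{prop}\label{prop:morse}
Suppose that every $P\in\mc P$ has empty Morse boundary.
\begin{enumerate}
\item Sending a ray to its limit defines a continuous equivariant injection $f\colon\mb G\to Z_c$.
\item Morse geodesics are quasigeodesics in the relative word metric, and edge paths that are quasigeodesics in the relative word metric are Morse. In both directions the new constants depend only on the given ones.
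\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is \cite[Theorem 8.12]{Tra18}. For (2), fix $N$ and $r$. The $N$-Morse geodesics meet the $r$-neighborhoods of peripheral cosets in sets of uniformly bounded diameter, since otherwise Arzel\`a--Ascoli gives a Morse ray in a peripheral subgroup. So they are relative quasigeodesics, by the distance formula \cite{Sis13}. Conversely, a relative quasigeodesic has this bounded intersection property, and so it is Morse by \cite[Theorem 1.12]{DS05}.
\end{proof}

Following \cite{CKR}, a \emph{Morse hierarchy} of $G$ is a finite iterated splitting with two properties. All edge groups are finitely generated, undistorted, and have empty relative Morse boundary in $G$. All leaf groups have connected, possibly empty, relative Morse boundary in $G$. The group is \emph{Morse accessible} if it has a Morse hierarchy.

\subsection{Hierarchical subgroups}

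\begin{defn}\label{def:vertex}
Let $V'\le V\le G$. We say that $V'$ is a \emph{vertex subgroup} of $V$ if there are a $V$-set of \emph{walls} with elementary stabilizers, and an equivariant assignment of a partition of $V/V'$ to each wall, such that any two distinct points of $V/V'$ are separated by at least one and only finitely many walls.

A subgroup $V$ is \emph{hierarchical} if there is a chain $G=V_0\ge\dots\ge V_k=V$ in which each $V_{i+1}$ is a vertex subgroup of $V_i$.
\end{defn}

The subgroups in Theorem~\ref{thm:finite} are hierarchical: take the hyperplanes as walls. A block subgroup is reached by two successive passages to vertex subgroups.

\section{An entropy estimate for hierarchies}\label{sec:entropy}

This section uses no geometry. Logarithms are natural.

\begin{prop}\label{prop:entropy}
Let $V\le G$ be hierarchical. There is a $G$-set $\mc W$ with elementary stabilizers and, for each finite $T\subseteq G/V$ with $|T|\ge3$ and each $\alpha\in T$, a probability measure $\mu^T_\alpha$ on $\mc W$, with the following properties. We have $\mu^{gT}_{g\alpha}=g_*\mu^T_\alpha$ for all $g\in G$, and whenever $|T|=|T'|=N$,
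\[\sum_{\alpha\in T\cap T'}\|\mu^T_\alpha-\mu^{T'}_\alpha\|_1\le\frac{14N}{\sqrt{\log N}}.\]
\end{prop}

Let $\mc W_i$ be the set of walls for $V_{i+1}\le V_i$. After discarding walls that separate nothing, it is countable. Put $\mc W=\bigsqcup_iG\times_{V_i}\mc W_i$. An element $[g,w]$ of level $i$ partitions $G/V$ as follows. The cosets contained in $gV_i$ are divided according to $gw$, and all other cosets form one further part.

Give the elements of $\mc W$ independent uniform labels in $[0,1]$, and order them first by level and then by label. The law of this order is $G$-invariant.

Let $\alpha\ne\beta$ be points of $G/V$, and let $i$ be maximal such that they lie in a common coset of $V_i$. No wall of smaller level separates them, and a finite non-zero number of walls of level $i$ do. So almost surely there is a first wall separating $\alpha$ from $\beta$. Fix an order with this property for all pairs.

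For a finite set $S\subseteq G/V$, a point $\alpha\in S$ and a wall $c$, let $S_{<c}(\alpha)$ be the set of points of $S$ not separated from $\alpha$ by any wall before $c$. Define $S_{\le c}(\alpha)$ similarly, and put
\[w^S(\alpha,c)=\log\frac{|S_{<c}(\alpha)|}{|S_{\le c}(\alpha)|}\ge0 .\]
For given $S$ and $\alpha$, only finitely many of these numbers are non-zero, and their sum telescopes:
\begin{equation}\label{eq:tele}
\sum_c w^S(\alpha,c)=\log|S| .
\end{equation}

\begin{lem}\label{lem:entropy}
If $S\subseteq T$ and $|T|=N\ge3$, then
\[\sum_{\alpha\in S}\sum_c\bigl|w^S(\alpha,c)-w^T(\alpha,c)\bigr|\le7N\sqrt{\log N}.\]
\end{lem}

\begin{proof}
Group the pairs $(\alpha,c)$ into \emph{nodes} $(B,c)$, where $B=T_{<c}(\alpha)$. At a node put $s=|B\cap S|$, and let $B_j$ be the parts into which $c$ divides $B$. Set
\[p_j=\frac{|B_j|}{|B|},\qquad q_j=\frac{|B_j\cap S|}{s},\qquad D=\sum_jq_j\log\frac{q_j}{p_j},\qquad H=-\sum_jq_j\log q_j .\]
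For $\alpha\in B_j\cap S$ we have $w^T(\alpha,c)=-\log p_j$ and $w^S(\alpha,c)=-\log q_j$. So the node contributes $s\sum_jq_j|\log(q_j/p_j)|$ to the sum in the lemma. By \eqref{eq:tele},
\begin{equation}\label{eq:chain}
\sum_{\text{nodes}}sD=|S|\log\frac N{|S|}\le N,\qquad\sum_{\text{nodes}}sH=|S|\log|S|\le N\log N .
\end{equation}

We estimate a single node. Since $q\log(p/q)\le p-q$,
\[\sum_jq_j\Bigl|\log\frac{q_j}{p_j}\Bigr|\le D+2\sum_j(p_j-q_j)_+=D+\|p-q\|_1 .\]
Number the parts so that $q_0$ is the largest of the $q_j$. Then $1-q_0\le-\log q_0\le H$. We use the standard inequality $\sum_j(\sqrt{p_j}-\sqrt{q_j})^2\le D$, together with
\[|p_j-q_j|\le(\sqrt{p_j}-\sqrt{q_j})^2+2\sqrt{q_j}\,|\sqrt{p_j}-\sqrt{q_j}|.\]
By Cauchy--Schwarz,
\[\|p-q\|_1\le2\sum_{j\ne0}|p_j-q_j|\le2D+4\sqrt{(1-q_0)D}\le2D+4\sqrt{HD}.\]
So the node contributes at most $s(3D+4\sqrt{HD})$. By \eqref{eq:chain} and Cauchy--Schwarz again, the total is at most $3N+4N\sqrt{\log N}\le7N\sqrt{\log N}$.
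\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Let $\mu^T_\alpha(c)$ be the expectation of $w^T(\alpha,c)/\log|T|$. This is a probability measure by \eqref{eq:tele}, and it is equivariant because the law of the order is invariant. Apply Lemma~\ref{lem:entropy} to $T\cap T'\subseteq T$ and to $T\cap T'\subseteq T'$, and take expectations.
\end{proof}

\section{Finiteness of hierarchical subgroups: the proof of Theorem \ref{thm:finite}}\label{sec:finite}

Let $(X,d)$ be the cusped graph of $G$ \cite{GM08}. It is locally finite and hyperbolic, its boundary is $Z$, and it consists of a Cayley graph of $G$ with a horoball $B_p$ attached along a peripheral coset for each parabolic point $p$. A suitably normalized Busemann function $\beta_p$ at $p$ is uniformly bounded on that coset, uniformly bounded above on $B_p$, and uniformly bounded below on $G$.

Fix a visual metric $\rho$ based at $1$. Fix $\kappa\ge1$ so that all triangles, including ideal ones, are $\kappa$-slim, and so that at any given time the rays from a point to sufficiently close boundary points are $\kappa$-close.

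For a closed set $\Lambda\subseteq Z$, let $J(\Lambda)$ be the union of the geodesic lines with both ends in $\Lambda$. For $R\ge R_0:=3\kappa+1$ put
\[\Omega_R(\Lambda)=\{x\in G\mid d(x,J(\Lambda))\le R\}.\]
A constant is \emph{uniform} if it depends only on $X$, $\rho$ and $R$.

\subsection{Connected limit sets branch}
Given an integer $n$ and a constant $C$, and given $x,y\in G$ and $\xi\in Z$, write $x\to_\xi y$ if
\[|d(x,y)-n|\le\kappa+1\quad\text{and}\quad(y\,|\,\xi)_x\le C .\]
Informally, $y$ lies $n$ steps beyond $x$ as seen from $\xi$.

\begin{lem}\label{lem:branch}
There are uniform constants $C$, $A$ and $n$ with the following properties for every $\xi\in Z$.
\begin{enumerate}
\item For each $y\in G$, at most $A$ elements $x$ satisfy $x\to_\xi y$.
\item If $\Lambda$ is connected and $x\in\Omega_R(\Lambda)$, then at least $A+1$ elements $y\in\Omega_R(\Lambda)$ satisfy $x\to_\xi y$.
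\end{enumerate}
\end{lem}

\begin{proof}
If $x\to_\xi y$, then $x$ is close to the point at distance $n$ from $y$ on a fixed ray $[y,\xi)$, with a bound depending on $C$ but not on $n$. So (1) holds with $A$ independent of $n$. It now suffices to find a uniform $C$ such that, for each $m$ and all large $n$, there are $m$ elements $y$ as in (2).

We may assume $x=1$. Then $\Lambda$ contains two points at distance at least $2\eta$, where $\eta>0$ is uniform. One of them, say $\lambda_0$, satisfies $\rho(\lambda_0,\xi)\ge\eta$. Put $\theta=\eta/(4m+2)$. By boundary bumping, for $1\le j\le m$ there is a subcontinuum $\Lambda_j\subseteq\Lambda$ that $\rho(\lambda_0,\cdot)$ maps onto $[2j\theta,(2j+1)\theta]$. These continua have diameter at least $\theta$, are at least $\theta$ apart, and are at least $\eta/2$ from $\xi$.

For $\lambda\in\Lambda$, let $u(\lambda)$ be the point at time $n$ on a ray $[1,\lambda)$. If $n>R+\kappa$, two slim triangles give $d(u(\lambda),J(\Lambda))\le2\kappa$.

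We claim that, for large $n$, each $\Lambda_j$ contains a point $\lambda_j$ with $d(u(\lambda_j),G)\le\kappa+1$. If not, the $\kappa$-ball about $u(\lambda)$ lies in a horoball for every $\lambda\in\Lambda_j$. This horoball is a locally constant function of $\lambda$, so it is a fixed $B_p$. The difference $\beta_p(u(\lambda))-\beta_p(1)$ is uniformly bounded above, so $(\lambda\,|\,p)_1\ge n/2-O(1)$ for all $\lambda\in\Lambda_j$. For large $n$ this contradicts $\diam\Lambda_j\ge\theta$.

Choose $y_j\in G$ within $\kappa+1$ of $u(\lambda_j)$. Then $y_j\in\Omega_R(\Lambda)$ and $(y_j\,|\,\lambda_j)_1\ge n-O(1)$. The products $(\lambda_j\,|\,\xi)_1$ are uniformly bounded, and the products $(\lambda_i\,|\,\lambda_j)_1$ for $i\ne j$ are bounded in terms of $\theta$. So for large $n$ the $y_j$ are distinct, and $(y_j\,|\,\xi)_1$ is at most a uniform constant $C$ that does not depend on $m$.
\end{proof}

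\subsection{A uniform volume bound}

\begin{prop}\label{prop:volume}
There is a uniform $N_0=N_0(R)$ with the following property. If $V$ is hierarchical and relatively quasiconvex, and $\Lambda V$ is connected and not a point, then $V$ has at most $N_0$ orbits in $\Omega_R(\Lambda V)$.
\end{prop}

\begin{proof}
For $x\in G$ put $T_x=\{gV\mid x\in\Omega_R(g\Lambda V)\}$. Then $T_x=xT_1$, and $N=|T_1|$ is the number of $V$-orbits in $\Omega_R(\Lambda V)$. This number is finite by Theorem~\ref{thm:GP}. We may assume $N\ge3$.

Take $\mc W$ and $\mu$ from Proposition~\ref{prop:entropy}, and write $\mu^x_\alpha$ for $\mu^{T_x}_\alpha$. Wall stabilizers have finite orbits in $Z$, so we can assign equivariantly to each $c\in\mc W$ a finite non-empty set $F_c\subseteq Z$. Let $\varphi(x,y,c)\in[0,1]$ be the proportion of points $\xi\in F_c$ with $x\to_\xi y$. The function $\varphi$ is $G$-invariant. Moreover $\varphi(1,y,c)=0$ unless $y$ lies in the finite set $B=\{y\in G\mid d(1,y)\le n+\kappa+1\}$.

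By Lemma~\ref{lem:branch}(2) and then Proposition~\ref{prop:entropy},
\begin{align*}
(A+1)N&\le\sum_{y\in B}\ \sum_{\alpha\in T_1\cap T_y}\ \sum_c\mu^1_\alpha(c)\,\varphi(1,y,c)\\
&\le\frac{14|B|N}{\sqrt{\log N}}+\sum_{y\in B}\ \sum_{\alpha\in T_y}\ \sum_c\mu^y_\alpha(c)\,\varphi(1,y,c).
\end{align*}
Translating each term by $y^{-1}$ turns the last sum into
\[\sum_{\alpha\in T_1}\sum_c\mu^1_\alpha(c)\sum_{y\in B}\varphi(y^{-1},1,c),\]
which is at most $AN$ by Lemma~\ref{lem:branch}(1). Therefore $\log N\le(14|B|)^2$.
\end{proof}

\subsection{From volume to generators}

\begin{thm}[Theorem~\ref{thm:finite}]\label{thm:finite2}
There are finitely many conjugacy classes of solid hierarchical subgroups of $G$.
\end{thm}

\begin{proof}
Let $V$ be such a subgroup, and write $\Lambda=\Lambda V$ and $J=J(\Lambda)$. All constants below are independent of $V$. We claim that there are $R$ and $D$ such that any two points $x,y\in\Omega_{R_0}(\Lambda)$ are joined by a sequence in $\Omega_R(\Lambda)$ with steps of length at most $D$.

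A geodesic $[x,y]$ stays uniformly close to $J$. Two consecutive elements $u,v$ of $G$ on it are either adjacent or lie in the coset bounding a horoball $B_p$. It suffices to join $u$ to $v$ in the second case.

For $\lambda\in\Lambda\setminus\{p\}$, choose a line $(p,\lambda)$ and a point $e(\lambda)$ where it meets that coset. Along the line, $\beta_p$ agrees with a unit speed parameter up to bounded error. So every point of the coset that is uniformly close to the line is uniformly close to $e(\lambda)$. Together with slimness of triangles, this has three consequences.
\begin{itemize}
\item The points $u$ and $v$ are uniformly close to $e(\lambda_u)$ and $e(\lambda_v)$ for some $\lambda_u,\lambda_v\in\Lambda\setminus\{p\}$.
\item Each $e(\lambda)$ is uniformly close to $J$, because it is close either to a line $(\lambda,\lambda_u)$ or to $e(\lambda_u)$.
\item If $\lambda'$ is sufficiently near $\lambda$, then $e(\lambda')$ is uniformly close to $e(\lambda)$.
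\end{itemize}
Since $\Lambda\setminus\{p\}$ is connected, the claim follows.

Make $\Omega_R(\Lambda)$ into a graph by joining points at distance at most $D$. The non-empty invariant set $\Omega_{R_0}(\Lambda)$ lies in one component, which is therefore $V$-invariant. By Proposition~\ref{prop:volume}, $V$ acts on this component with at most $N_0(R)$ orbits of vertices. Hence, for a vertex $x$ of it, $V$ is generated by the elements $v$ with $d(x,vx)\le(2N_0(R)+1)D$. Thus $x^{-1}Vx$ is generated by a subset of a fixed finite set.
\end{proof}

\begin{cor}\label{cor:chains}
Strictly descending chains of solid hierarchical subgroups have bounded length.
\end{cor}

\begin{proof}
No two terms of such a chain are conjugate. Indeed, if $gVg^{-1}\subsetneq V$, then the cosets $g^{-n}V$ for $n\ge0$ are distinct and $g^{-n}\Lambda V\supseteq\Lambda V$. This contradicts Theorem~\ref{thm:GP}.
\end{proof}

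\section{Components of the conical set: the proof of Theorem \ref{thm:conical}}\label{sec:conical}

From now on we assume \eqref{A}. Call a solid subgroup $V$ \emph{terminal} if $K(V)$ is connected and has no cut point.

\begin{prop}\label{prop:step}
Let $V$ be solid and hierarchical, but not terminal. Then there is a family of proper subgroups $V'<V$, finite up to conjugacy in $V$, such that each $V'$ is solid and hierarchical, and every non-singleton connected subset of $K(V)$ lies in some $K(V')$.
\end{prop}

\subsection{Opening up the parabolic points}
Let $\mc Q$ be the set of maximal parabolic subgroups of $V$. Each $Q\in\mc Q$ is accessible, so it is hyperbolic relative to the one-ended vertex groups of a Dunwoody decomposition. Hence $V$ is hyperbolic relative to these one-ended groups \cite[Corollary 1.14]{DS05}. Let $M$ be the boundary for this \emph{finer structure}.

There is a continuous equivariant surjection $\pi\colon M\to\Lambda V$. The preimage of a conical point is a single point, and the preimage of the fixed point of $Q$ is the limit set $E_Q$ of $Q$ in $M$ \cite[\S4]{Yan14}. We may therefore regard $K=K(V)$ as a dense subspace of $M$, consisting of conical points. Its complement is $\bigcup_QE_Q$. We record three facts.
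\begin{itemize}
\item Each $Q$ acts cocompactly on $M\setminus E_Q$, because its fixed point in $\Lambda V$ is a bounded parabolic point.
\item Each $Q$ is undistorted, hence relatively quasiconvex for the finer structure \cite{Hru10}. So the family $(E_Q)_{Q\in\mc Q}$ is null.
\item The set $E_Q$ is the boundary of $Q$ relative to its one-ended vertex groups. Computing this boundary from the Bass--Serre tree identifies $Q\cup E_Q$ with the end compactification of $Q$. In particular $E_Q$ is totally disconnected.
\end{itemize}

We prove Proposition~\ref{prop:step} in three cases. In Cases 2 and 3, $M$ is locally connected by Theorem~\ref{thm:blocks}.

\subsection{Case 1: $M$ is disconnected or has a cut point}
Let $U$ be a block subgroup of $V$ for the finer structure, with limit set $B\subsetneq M$. Then $U$ is hierarchical and proper in $V$. Its limit set $\pi(B)$ in $Z$ is not a point, since the fibers of $\pi$ are totally disconnected. As $\pi$ is uniformly continuous, Theorem~\ref{thm:GP} shows that $U$ is relatively quasiconvex in $V$, and hence in $G$.

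Every non-singleton connected subset of $K$ lies in some $K(U)$. Take the $V'$ to be the block subgroups of the groups $U$, now for the structure induced from $G$.

\subsection{Case 2: $M$ is a continuum without cut points, and some $E_Q$ separates it}

\begin{lem}\label{lem:null}
Let $\eta>0$.
\begin{enumerate}
\item For all but finitely many $Q$, some component of $M\setminus E_Q$ has complement of diameter less than $\eta$.
\item For each $Q$, only finitely many components of $M\setminus E_Q$ have diameter at least $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in M$, the space $M\setminus\{z\}$ is connected, locally connected and locally compact. So it contains a continuum $C_z$ that contains all points at distance at least $\eta/3$ from $z$. The open sets $M\setminus C_z$ cover $M$. All but finitely many $E_Q$ have diameter less than a Lebesgue number of this cover, and then $E_Q$ misses some $C_z$. This proves (1).

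Since $E_Q$ is compact and totally disconnected, it has an open neighborhood whose components have diameter less than $\eta$. The complement of this neighborhood is compact, so it meets only finitely many components of $M\setminus E_Q$. This proves (2).
\end{proof}

Call two points of $K$ equivalent if they lie in the same component of $M\setminus E_Q$ for every $Q$. The classes are closed in $K$, and every connected subset of $K$ lies in a class. There is more than one class, because $K$ is dense in $M$.

A class of diameter at least $\eta$ must lie in the large component of Lemma~\ref{lem:null}(1) for all but finitely many $Q$. For each remaining $Q$ it has only finitely many possible components. Consequently:
\begin{itemize}
\item the classes form a null family;
\item two distinct non-singleton classes are separated by only finitely many $E_Q$.
\end{itemize}
By cocompactness on pairs, there are finitely many $V$-orbits of non-singleton classes.

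Let $L$ be a non-singleton class and $V_L$ its stabilizer in $V$. This is a vertex subgroup of $V$, with $\mc Q$ as the set of walls. It is proper, because $L$ is not dense.

Each $z\in L$ is conical. So there are $g_n\in V$ and points $a\ne b$ such that $g_nz\to a$ and $g_nz'\to b$ for all $z'\ne z$. The diameters of the classes $g_nL$ stay away from zero, so after passing to a subsequence $g_nL=g_1L$ for all $n$. The elements $g_n^{-1}g_1\in V_L$ then show that $z$ is a limit point of $V_L$. Hence the limit set of $V_L$ in $M$ is $\overline L$.

The translates of $\pi(\overline L)$ form a null family, so $V_L$ is relatively quasiconvex, and $K(V_L)=L$. Take the $V'$ to be the block subgroups of the groups $V_L$.

\subsection{Case 3: $M$ is a continuum without cut points, and no $E_Q$ separates it}
We show that $V$ is terminal, so that this case does not occur.

Let $F\subseteq K$ have at most one point, and suppose that $K\setminus F$ is the disjoint union of non-empty relatively open sets $O$ and $O'$. Since $K\setminus F$ is dense, the closed set $\Delta=\overline O\cap\overline{O'}$ separates $O$ from $O'$ in $M$. As $M$ is connected and has no cut point, $\Delta\setminus F$ is non-empty. It is locally compact, and it is covered by the countably many closed sets $E_Q$. By Baire's theorem there are an open set $W\subseteq M$ and some $Q$ with
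\[\emptyset\ne W\cap\Delta\subseteq E_Q .\]
Choose $z\in W\cap\Delta$.

The group $Q$ acts cocompactly on the connected, locally connected space $M\setminus E_Q$. So there is a continuum $D$ with $QD=M\setminus E_Q$ that meets $sD$ for every $s$ in a finite generating set of $Q$. By the convergence property, a sequence $q_n\in Q$ tends to the end $z$ if and only if $q_nD$ tends to $z$ in $M$.

Let $Y$ be the component containing the end $z$ of the complement of a large finite set in the Cayley graph of $Q$. Then $YD$ is a connected subset of $W\setminus E_Q$, and it contains all points of $M\setminus E_Q$ sufficiently near $z$. It therefore misses $\Delta$ and meets both $O$ and $O'$, a contradiction. This completes the proof of Proposition~\ref{prop:step}. \qed

\subsection{Termination}

\begin{thm}\label{thm:terminal}
There are finitely many conjugacy classes of terminal subgroups such that every non-singleton connected subset of $Z_c$ lies in $K(V)$ for some $V$ in one of these classes.
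\end{thm}

\begin{proof}
Start with the block subgroups of $G$, and apply Proposition~\ref{prop:step} repeatedly to those that are not terminal. Every subgroup that appears is solid and hierarchical. By Corollary~\ref{cor:chains}, the process stops after boundedly many rounds.
\end{proof}

For terminal $V$ the set $K(V)$ is connected. So every non-singleton component of $Z_c$ equals $K(V)$ for one of these subgroups, and Theorem~\ref{thm:conical} follows.

\section{Components of the Morse boundary: the proof of Theorem \ref{thm:morse}}\label{sec:morse}

Assume now that the peripheral subgroups have empty Morse boundary, and let $f\colon\mb G\to Z_c$ be the map from Proposition~\ref{prop:morse}. It remains to connect points of $K(V)$ by paths that come from the Morse boundary.

\begin{prop}\label{prop:peano}
If $V$ is terminal, then $f^{-1}K(V)=(\mb V,G)$, and this space is path connected and locally path connected.
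\end{prop}

The proof adapts the subdivision argument of Bestvina and Mess \cite{BM91}. Paths that avoid deep excursions into cusps were constructed under stronger hypotheses in \cite{MS20,CCS23}.

Choose representatives for the conjugacy classes of maximal parabolic subgroups of $V$. Choose a finite generating set $S$ of $V$ containing generators for each representative. Let $d_S$ be the word metric on $V$ and $\dr$ the relative word metric. Then $(V,\dr)$ is $\delta$-hyperbolic with boundary $K(V)$ \cite[\S\S8--9]{Bow12}. It embeds quasi-isometrically in the relative Cayley graph of $G$ \cite[Theorem 10.1]{Hru10}. Any $\dr$-geodesic can be followed, within $\dr$-distance $1$, by a path in the Cayley graph for $S$. We call paths in that graph \emph{$S$-paths}. Gromov products in this section refer to $\dr$.

\subsection{Going around horoballs}
Let $\mc H\subseteq\Z^V$ be the closure, for pointwise convergence, of the functions $\dr(o,\cdot)+k$ with $o\in V$ and $k\in\Z$. It is invariant under $V$, and $\{h\in\mc H\mid h(1)=0\}$ is compact.

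Fix a loxodromic element $g\in V$. The products $(g^n\,|\,g^{-m})_1$ with $n,m\ge0$ are bounded. So hyperbolicity gives a constant $C_0$ such that, for all $h\in\mc H$ and $x\in V$, one of the two signs satisfies
\begin{equation}\label{eq:climb}
h(xg^{\pm n})\ge h(x)+\dr(1,g^n)-C_0\qquad\text{for all }n\ge0 .
\end{equation}
Put $C_1=C_0+d_S(1,g)+1$.

\begin{lem}\label{lem:around}
For every $h\in\mc H$, any $x,y\in V$ are joined by an $S$-path on which $h>\min(h(x),h(y))-C_1$. Its length can be bounded in terms of $d_S(x,y)$ alone.
\end{lem}

\begin{proof}
Normalize so that $h(1)=0$. Then $h=\dr(1,\cdot)-2\psi$, where $\psi$ is a pointwise limit of functions $(\cdot\,|\,o_n)_1$. Hyperbolicity gives
\[(v\,|\,v')_1\ge\min(\psi(v),\psi(v'))-\delta,\qquad\psi(v)\ge\min\bigl((v\,|\,v')_1,\psi(v')\bigr)-\delta .\]
So there is a set $F\subseteq K(V)$ with at most one point such that $\psi(v_n)\to\infty$ exactly when $v_n$ converges to a point of $F$. In particular, $h(v)\to\infty$ as $v$ tends to any $z\in K(V)\setminus F$.

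Let $t=\min(h(x),h(y))-C_1$. Geodesics between points near $z$ stay near $z$. Hence all elements of $V$ sufficiently near $z$ lie in a single $S$-path component of $\{h>t\}$. This component is a locally constant function of $z$. It is therefore constant on the connected set $K(V)\setminus F$.

By \eqref{eq:climb}, the $S$-path through the points $xg^{\pm n}$ stays in $\{h>t\}$. Since $\psi$ is bounded along this path, its limit is not in $F$. The same holds for $y$. So $x$ and $y$ lie in the same component.

For the length bound, translate so that $x=1$, which leaves finitely many choices for $y$. A path that works for $h$ works for all functions near $h$. Now use compactness.
\end{proof}

\subsection{Filling a stratum by a Peano continuum}
From now on $h=\dr(1,\cdot)$. A sequence $1=x_0,x_1,\dots$ in $V$ is \emph{$L$-climbing} if $d_S(x_i,x_{i+1})\le L$ and $h(x_{i+1})>h(x_i)$ for all $i$. Such a sequence is a $\dr$-quasigeodesic with constants depending only on $L$. Let $K_L\subseteq K(V)$ be the set of limits of infinite $L$-climbing sequences.

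\begin{lem}\label{lem:peano}
For each $L\ge1$ there is $L''$ such that $K_L$ lies in a Peano continuum contained in $K_{L''}$.
\end{lem}

\begin{proof}
Fix $n$ with $\dr(1,g^n)\ge C_0+C_1+L$. For $x\in V$ put $x^+=xg^{\pm n}$, with the sign given by \eqref{eq:climb}. By Lemma~\ref{lem:around} there is $L'\ge\max(2,d_S(1,g^n))$ with the following property. Whenever $d_S(x,y)\le L$, some $S$-path from $x^+$ to $y^+$ has length at most $L'$ and satisfies $h>\max(h(x),h(y))$ throughout. Choose such paths, and repeat vertices so that each has exactly $L'$ steps.

Let $\mc T$ be the locally finite tree of finite $L$-climbing sequences. Consider an edge of $\mc T$ from a sequence ending at $x$ to its extension by $y$, and identify this edge with $[0,1]$. Put $P_0=(x,y)$. Obtain $P_{k+1}$ from $P_k$ by replacing each step $(v,v')$ with the chosen path from $v^+$ to $v'^+$. For $t\in[0,1]$, let $v_k(t)$ be the vertex of $P_k$ with index $\lfloor tL'^k\rfloor$. Then
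\[d_S(v_k(t),v_{k+1}(t))\le2L'\qquad\text{and}\qquad h(v_{k+1}(t))>h(v_k(t)).\]
The given climbing sequence up to $v_0(t)$, followed by $v_1(t),v_2(t),\dots$, is therefore $L''$-climbing for $L''=\max(L,2L')$. Let $\Phi(t)\in K_{L''}$ be its limit. At a vertex of $\mc T$ ending at $x$, the added terms are $x^+,x^{++},\dots$ for every incident edge. So $\Phi$ is well defined on $\mc T$.

If $|t-t'|\le L'^{-k}$, then $d_S(v_k(t),v_k(t'))\le L$, and $h\ge k$ at both points. Hence $(\Phi(t)\,|\,\Phi(t'))_1\ge k-O(1)$, and $\Phi$ is continuous. The sequences attached to all points beyond a vertex of depth $k$ share their first $k$ terms. So $\Phi$ extends continuously to the end compactification of $\mc T$, and it maps the ends onto $K_L$. That compactification is a Peano continuum, and so is its image.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peano}]
Put $C=f^{-1}K(V)$. This is a closed subset of $\mb G$ containing $(\mb V,G)$.

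Let $\gamma$ be an $N$-Morse ray from $1$ with limit in $K(V)$. By Proposition~\ref{prop:morse} it is a relative quasigeodesic, hence a quasigeodesic in $X$. So its vertices lie in $\Omega_R(\Lambda V)$, where $R$ depends only on $N$ and $V$. That set has finitely many $V$-orbits, so $\gamma$ stays within bounded distance of $V$. This proves $C=(\mb V,G)$.

The nearby elements of $V$ form a $\dr$-quasigeodesic with bounded $d_S$-steps, and a regularly spaced subsequence of it is climbing. Thus $f(C\cap\mb^NG)\subseteq K_L$ for some $L=L(N)$.

Conversely, Proposition~\ref{prop:morse} gives $K_{L''}\subseteq f(\mb^{N'}G)$ for some $N'$. The map $f$ is a topological embedding on this compact stratum. By Lemma~\ref{lem:peano}, each set $C\cap\mb^NG$ therefore lies in a Peano continuum contained in $C$.

Any two points of $C$ lie in a common stratum, so $C$ is path connected. Being closed, $C$ carries the direct limit topology of the sets $C\cap\mb^NG$. It is thus a quotient of a disjoint union of Peano continua, and so it is locally path connected.
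\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
Let $C$ be a non-singleton component of $\mb G$. Then $f(C)\subseteq K(V)$ for a subgroup $V$ from Theorem~\ref{thm:terminal}. By Proposition~\ref{prop:peano}, $C=f^{-1}K(V)=(\mb V,G)$, and $C$ is path connected and locally path connected. In particular there are finitely many orbits of such components.

The stabilizer $H$ of $C$ contains $V$ and preserves $\overline{f(C)}=\Lambda V$. So $[H:V]<\infty$ by Theorem~\ref{thm:GP}, which gives the assertions about $H$.

By the same theorem, the sets $f(C)$ form a null family. Suppose that the components $C_n$ are distinct, and that $x_n,y_n\in C_n$ converge to $x$ and $y$. Then $f(x)=f(y)$, so $x=y$. This is point-convergence.
\end{proof}

\section{Application: virtual Morse accessibility}\label{sec:virtual}

Only Case 2 of Section~\ref{sec:conical} involves walls that do not come from a tree. We show that it becomes a sequence of splittings in a subgroup of finite index.

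\begin{proof}[Proof of Corollary~\ref{cor:virtual}]
The statement is clear for virtually abelian groups. Otherwise we may assume that the peripheral subgroups are proper and virtually abelian of rank at least two. Their subgroups are finitely generated and undistorted in $G$, with empty relative Morse boundary.

A maximal parabolic subgroup $P$ is separable. Indeed, since $G$ is residually finite, the profinite closure of $P$ in $G$ is virtually abelian. It contains $P$, so it equals $P$.

\emph{Removing crossings.} Let $V$ be a group to which Case 2 is applied in the proof of Theorem~\ref{thm:terminal}. There are finitely many of these up to conjugacy. Say that $Q'\in\mc Q\setminus\{Q\}$ \emph{crosses} $Q$ if $E_{Q'}$ meets two components of $M\setminus E_Q$.

After translating by $Q$, the set $E_{Q'}$ meets a fixed compact subset of $M\setminus E_Q$. If $Q'$ crosses $Q$, the diameter of $E_{Q'}$ is then bounded below. So the elements $v\in V$ for which $vQv^{-1}$ crosses $Q$ form finitely many double cosets $Qv_iQ$.

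Let $P$ be the maximal parabolic subgroup of $G$ containing $Q$. Then $v_i\notin P$. Choose a normal subgroup $\Gamma$ of finite index in $G$ such that $v_i\notin\Gamma P$, for all $i$ and all of the finitely many conjugacy classes of pairs $(V,Q)$. Then no $(\Gamma\cap V)$-conjugate of $Q$ crosses $Q$.

\emph{Building trees.} Fix one of the finitely many $(\Gamma\cap V)$-orbits of subgroups $Q\in\mc Q$ for which $E_Q$ separates $M$. A \emph{halfspace} is a set $A\cap K$ or $K\setminus A$, where $A$ is a component of $M\setminus E_Q$ and $Q$ lies in this orbit.

For distinct $Q$ and $Q'$ in the orbit, let $A$ be the component of $M\setminus E_Q$ containing $E_{Q'}$, and let $A'$ be the component of $M\setminus E_{Q'}$ containing $E_Q$. Any other component of $M\setminus E_Q$ has connected closure, which meets $E_Q$ and misses $E_{Q'}$. Hence $M=A\cup A'$, and the halfspaces are nested.

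By Lemma~\ref{lem:null}, only finitely many halfspaces lie between two given ones. So the halfspaces are the oriented edges of a tree \cite{Dun79} on which $\Gamma\cap V$ acts. An edge stabilizer preserves a non-empty subset of some $E_Q$, so it lies in $Q$.

Split $\Gamma\cap V$ along these trees one after another. Each resulting group $H$ is the stabilizer of a tuple of vertices, one from each tree. Suppose that $H$ contains a loxodromic element $g$. No halfspace separates the two fixed points of $g$, since otherwise a power of $g$ would map a halfspace properly into itself. So the fixed points lie in a single class $L$.

By Lemma~\ref{lem:null}, the class $L$ determines a vertex of each tree. The element $g$ fixes this vertex, and it fixes no other because edge groups are finite or parabolic. Distinct classes are separated by halfspaces, so $H=\Gamma\cap V_L$. If $H$ has no loxodromic element, it is finite or parabolic.

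\emph{The hierarchy.} All other steps in the proof of Theorem~\ref{thm:terminal} use the trees of Theorem~\ref{thm:blocks}, and we restrict these actions to $\Gamma$. At each step we subdivide to remove inversions and pass to the minimal subtree, omitting the step if the action is elliptic.

The edge groups are finite or parabolic. So all vertex groups are finitely generated and undistorted \cite[Lemma 2.15]{FK22}, and all the graphs of groups are finite. Each leaf group is finite, parabolic, or of finite index in a terminal subgroup. By Proposition~\ref{prop:peano}, this is a Morse hierarchy of $\Gamma$.
\end{proof}

\section{Examples and questions}\label{sec:examples}

\begin{example}[Morse accessibility is not a commensurability invariant]\label{ex:index}
Let $\Sigma$ be the fundamental group of a closed orientable hyperbolic surface. Let $c\in\Sigma$ be an element that is not a proper power and whose closed geodesic is not simple. Put
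\[G=\Sigma*_{\langle c\rangle}\bigl(\langle c\rangle\times\Z\bigr).\]
This is a limit group, hyperbolic relative to $\langle c\rangle\times\Z$ \cite{Dah03}. By Corollary~\ref{cor:virtual} it has a Morse accessible subgroup of finite index. We show that $G$ itself is not Morse accessible.

By \cite[Theorem A]{FK22}, any non-singleton component of $\mb G$ lies in a translate of $(\mb\Sigma,G)$. By \cite[Lemma 2.3]{FK22}, that space injects continuously into the circle $\partial\Sigma$. The image misses the dense set of fixed points of conjugates of $c$. So $\mb G$ is totally disconnected.

An edge group of a Morse hierarchy contains no loxodromic element. It therefore meets $\Sigma$ in a subgroup of a conjugate of $\langle c\rangle$. The group $\Sigma$ is one-ended, and its cyclic splittings are dual to simple closed curves \cite{ZVC80}. Hence $\Sigma$ is elliptic at every step, and it lies in a leaf group. The relative Morse boundary of that leaf has at least two points, so it is not connected.
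\end{example}

\begin{example}[Stabilizers can be distorted]\label{ex:sol}
Let $V$ be the fundamental group of an orientable hyperbolic $3$-manifold of finite volume with one cusp. Let $P=\Z^2\rtimes\Z$ be a lattice in Sol, and form $G=V*_{\Z^2}P$ along the cusp subgroup.

Then $G$ is hyperbolic relative to $P$, and $V$ is a block subgroup with $\Lambda V=S^2$ \cite{Dah03}. The set $K(V)$ is a sphere with countably many points removed, so $V$ is terminal. Hence $V$ is the stabilizer of a component of $\mb G$. But $V$ is distorted, because $\Z^2$ is distorted in $P$.

In a Morse accessible group the stabilizers of non-singleton components are undistorted leaf groups \cite{CKR}. So no subgroup of finite index in $G$ is Morse accessible, although Theorem~\ref{thm:morse} applies to $G$.
\end{example}

Our theorems concern relatively hyperbolic groups only. Proposition~\ref{prop:entropy} holds, with the same proof, for any countable group and any conjugation-invariant family of wall stabilizers. Relative hyperbolicity enters through the uniform branching in Lemma~\ref{lem:branch} and the structure theory in Section~\ref{sec:conical}. We do not have substitutes for these in the next setting.

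\begin{question}
Does the Morse boundary of a compact special group have finitely many orbits of non-singleton components?
\end{question}

Condition \eqref{A} is used only to construct the space $M$ in Section~\ref{sec:conical}.

\begin{question}
Do Theorems~\ref{thm:morse} and~\ref{thm:conical} hold without \eqref{A}?
\end{question}

\end{document}
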